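# Spectral properties and classical decays of quantum maps with qubit noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ruelle–Pollicott resonances of a nonlinear cat map appear in the spectrum of its quantization when decoherence comes from independent errors on the $n$ qubits that store the state. For relaxation and dephasing of strength $\gamma\to0$, acting in a randomly translated frame, the spectrum converges to the resonances if and only if $n\gamma\to\infty$. For pure dephasing no randomization is needed when $n\gamma^2\to\infty$. In these regimes the resonances govern the decay of correlations and of the purity, and they bound the Loschmidt echo.

## I. Introduction

A chaotic classical map relaxes at rates fixed by its Ruelle–Pollicott (RP) resonances. Its quantization is a finite unitary matrix, whose spectrum shows no decay. The two descriptions can agree only when the quantum system is opened, and one would like to know which environments make them agree.

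García-Mata and Saraceno [1] composed a quantum map of dimension $N$ with a Gaussian average of phase space translations of width $\epsilon$. They found numerically that the leading eigenvalues are the RP resonances, and used this to explain the late decay of correlations, linear entropy and echo. The rigorous support is an iterated limit: first $N\to\infty$, by Nonnenmacher [2], then $\epsilon\to0$, by Blank, Keller and Liverani [3]. Later theorems on relaxation times [4] and on Lindblad evolution [5] also concern noise with a smooth classical limit.

Reference [1] ends by proposing the errors of a quantum computer as the next case to study. Noise models of this kind have been examined for quantum maps in [6,7]. For many-body systems, Mori [8] conjectured that weak bulk dissipation produces a gap related to RP resonances once the thermodynamic limit is taken; see also [9]. We know of no earlier theorem that identifies the spectrum under single-qubit errors with the resonances of a classical chaotic map.

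The difficulty is that qubit errors are not a coarse graining. One phase flip can displace the momentum by half the torus, and there are modes of every wavelength that are barely damped. The smoothing used in [2] is therefore absent.

Here we prove the correspondence for such errors, in a joint limit and with a sharp threshold. Take $N=2^n$ and let $\gamma\to0$ be the error strength per qubit.

- If the errors act in a randomly translated frame, the spectrum converges to the resonances exactly when $n\gamma\to\infty$. At fixed $n\gamma$, the radius separating the resonances from the remaining eigenvalues lies between $e^{-Cn\gamma}$ and $Ce^{-cn\gamma}$ (Theorem 1).
- For pure dephasing without randomization, convergence holds when $n\gamma^2\to\infty$ (Theorem 2).

Both follow from a criterion that also covers the Gaussian noise of [1]. The mechanism is that the weakly damped modes have few nonzero signed binary digits. They form a thin set, and a nonlinear map scatters out of it.

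Several tools are borrowed. We use anisotropic Fourier weights [10] built from an increasing quadratic form [11], and we switch the weight off where damping takes over, in the spirit of [12]. The thin set is handled by the volume bound familiar from fractal uncertainty principles [13]. Appendix B uses a variant of Bourgain's bound for Walsh functions [14].

Section II describes the maps and Sec. III the noise. Section IV proves the criterion, and Sec. V applies it to the spectrum and to the decays. Two proofs are placed in the appendices.

## II. Unitary dynamics on the torus

### A. Hilbert space and translations

Write $e(t)=e^{2\pi it}$ and let $N$ be even. The position states are $|x\rangle$ and the momentum states are $|\xi\rangle=N^{-1/2}\sum_xe(\xi x/N)|x\rangle$, with $x,\xi\in\mathbb Z_N$. The operators $\hat q,\hat p$ have eigenvalues $x/N$ and $\xi/N$. The translations
$$
T_k=e(k_1\hat q)e(k_2\hat p)=\sum_xe(k_1x/N)|x\rangle\langle x+k_2|=\sum_\xi e(k_2\xi/N)|\xi+k_1\rangle\langle\xi| \tag{1}
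$$
are an orthonormal basis for the product $(A,B)=N^{-1}\mathrm{Tr}A^\dagger B$. A superoperator $\mathsf M$ is the matrix $\mathsf M_{lk}=(T_l,\mathsf MT_k)$, and $\|\mathsf M\|$ is its operator norm. Functions of $k$ are identified with diagonal matrices.

We take $k_1,k_2\in[-N/2,N/2)$. For an integer $m$, $|m|$ is its distance to $N\mathbb Z$, and $|k|=\max(|k_1|,|k_2|)$. For a pair $(l,k)$ we put $R=\max(|l|,|k|)$. The projector onto $|k|\le K$ is $P_K$. Positive constants $C,c$ may change from line to line and depend only on the map, unless stated otherwise.

### B. Quantum maps

The classical map $f$ is
$$
p'=p+q+a(q),\qquad q'=q+p'+b(p')\pmod 1. \tag{2}
$$
We assume that $a,b$ are real analytic, have mean zero and minimal period $1$, and satisfy $\max|a'|<1$ and $\max|b'|<1$. The perturbed cat map of [1] is $b(q)=-a(q)=2\pi\kappa_0\sin2\pi q$. It is covered for $0<|\kappa_0|<1/4\pi^2$, which includes both values used there.

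The derivative of $f$ has positive entries and determinant one, so $f$ is Anosov and mixing. Let $\mathcal L$ be the matrix of the Perron–Frobenius operator $\varphi\mapsto\varphi\circ f^{-1}$ in the basis $e(k_1q+k_2p)$.

Choose potentials with $V_a'(q)=q+a(q)$ and $V_b'(p)=p+b(p)$. Let $\mathsf U_q$ and $\mathsf U_p$ be conjugation by $e(NV_a(\hat q))$ and $e(-NV_b(\hat p))$. The quantum propagator is $\mathsf U=\mathsf U_p\mathsf U_q$. Note that $\mathsf U_q$ preserves $k_2$ and $\mathsf U_p$ preserves $k_1$.

**Lemma 1.** *Put $Q(k)=-k_1k_2$. There are constants $0<\eta<1$ and $\nu\ge2$, and for each $N$ a set of "allowed" pairs $(l,k)\ne(0,0)$, with the following properties.*

*(a) For all pairs, $|\mathsf U_{lk}|\le C(1+R)^{-1/\nu}$.*

*(b) If the pair is not allowed, $|\mathsf U_{lk}|\le Ce^{-cR}$.*

*(c) If it is allowed, $R\le8\min(|l|,|k|)$. If also $R\le N/6$, then $Q(l)-Q(k)\ge2\eta R^2$.*

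*The same holds for $\mathcal L$ with $N=\infty$, and $\mathsf U_{lk}\to\mathcal L_{lk}$ for fixed $l,k$.*

The proof is in Appendix A. Part (c) expresses hyperbolicity and part (a) expresses nonlinearity.

## III. Noisy dynamics

### A. Errors on the qubits

Let $N=2^n$. Each qubit undergoes the channel
$$
\Phi(|0\rangle\langle1|)=e^{-\gamma}|0\rangle\langle1|,\qquad 
\Phi(|i\rangle\langle i|)=(1-w_i)|i\rangle\langle i|+w_i|1-i\rangle\langle1-i| .
$$
Complete positivity requires $e^{-2\gamma}\le(1-w_0)(1-w_1)$, so the flip probabilities obey $w_i\le2\gamma$. This family contains pure dephasing ($w_0=w_1=0$), depolarization and amplitude damping.

In the usual algorithm for kicked maps [15], the register holds the binary digits of $x$ during one kick and those of $\xi$ during the other. Let $\Phi_q$ and $\Phi_p$ be $\Phi^{\otimes n}$ acting on these two sets of digits. With ideal gates and one layer of errors after each kick, the *bare* propagator is
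$$
\mathsf L^{\rm b}=\Phi_p\mathsf U_p\Phi_q\mathsf U_q .
$$

As in randomized compiling [16], one may apply a uniformly random translation before each layer of errors and undo it afterwards. The $T_k$ transform under translations by distinct characters. This twirl therefore replaces $\Phi_q,\Phi_p$ by their diagonal parts $\mathsf D_q,\mathsf D_p$, with entries $d_q(k),d_p(k)$. These are convex combinations of conjugations by translations, as in [1], but with singular weights. The *twirled* propagator is
$$
\mathsf L=\mathsf D_p\mathsf U_p\mathsf D_q\mathsf U_q .
$$

### B. Spectrum of the noise

Let $\mathrm{ham}(x,y)$ count the digits in which $x$ and $y$ differ. Define
$$
\mathrm{wt}(m)=\min_x\mathrm{ham}(x,x+m),\qquad \omega(m)=e^{-\gamma\,\mathrm{wt}(m)} .
$$
The channel $\Phi_q$ multiplies $|x\rangle\langle y|$ by $e^{-\gamma\,\mathrm{ham}(x,y)}$. It also flips, independently and on both sides at once, each digit at which $x$ and $y$ agree. The resulting pair $(x',y')$ has $y'-x'=y-x$. Hence (1) gives
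$$
d_q(k)=\mathbb E\Big[e^{-\gamma\,\mathrm{ham}(x,x+k_2)}\,e\big(k_1(x-x')/N\big)\Big],\qquad d_p(k_1,k_2)=d_q(k_2,k_1), \tag{3}
$$
with $x$ uniform. In particular $d_q(0,2^i)\ge1-2\gamma$ for every $i$, so the eigenvalues do not decay with $|k|$.

**Lemma 2.** *(a) $|d_q(k)|\le\omega(k_2)$ and $|1-d_q(k)|\le15\gamma|k|$.*

*(b) For small $\gamma$, $|d_q(k)|\ge e^{-C\gamma n}$ for all $k$.*

*(c) For each $\delta>0$ there is $\theta>0$ such that, for all $R\ge1$,*
$$
\#\{m:\ |m|\le R,\ \mathrm{wt}(m)\le\theta\ln R\}\le C_\delta R^\delta .
$$

**Proof.** (a) The first bound is immediate from (3). For the second, $\mathbb E\,\mathrm{ham}(x,x+1)\le2$ gives $\mathbb E\,\mathrm{ham}(x,x+m)\le2|m|$. Also $\mathbb E|x-x'|\le2\gamma N$, and $2+4\pi<15$.

(b) Add $m=k_2 \bmod N$ to $x$ digit by digit, with carries $c_0=0,c_1,\dots$. After averaging over the flips, (3) is the mean of a product $\phi_0\cdots\phi_{n-1}$. Each $\phi_i$ depends only on $(x_i,c_i)$ and satisfies $|\phi_i-1|\le4\gamma$. Put
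$$
S_i=\mathbb E[\phi_0\cdots\phi_{i-1}],\qquad t_i=\mathbb E[\phi_0\cdots\phi_{i-1}c_i]/S_i .
$$
The next carry is the majority of $x_i,m_i,c_i$. Therefore, as long as $|t_i-\frac12|\le1$,
$$
S_{i+1}=S_i(1+O(\gamma)),\qquad t_{i+1}=\tfrac12(t_i+m_i)+O(\gamma).
$$
This gives $|t_{i+1}-\frac12|\le\frac34+O(\gamma)$, so the condition persists from $t_0=0$. Thus $|d_q(k)|=|S_n|\ge(1-C\gamma)^n$.

(c) Modulo $N$, $m$ is a sum of $\mathrm{wt}(m)$ terms $\pm2^i$ with distinct exponents. Let $j=\lceil\log_2(2R+1)\rceil$. The terms with $i<j$ determine $m$ among the residues with $|m|\le R$. For any $0<t<1$, the count is therefore at most
$$
\sum_{w\le\theta\ln R}\binom jw2^w\le t^{-\theta\ln R}(1+2t)^j .
$$
Choose $t$ small and then $\theta$ small. $\square$

## IV. Quantum classical correspondence

The series $\sum_{t\ge0}z^{-t-1}(\mathcal L^t)_{lk}$ continue meromorphically to $z\neq0$ [10]. Their poles are the RP resonances, and the multiplicity of a resonance is the rank of the matrix of residues. By mixing, $1$ is simple and all other resonances lie inside the unit circle. Let $\lambda_*<1$ be their largest modulus, with $\lambda_*=0$ if there are none.

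We say that a sequence of spectra *converges outside radius $r_0$* if the following holds for every $r>r_0$ that is not the modulus of a resonance. The eigenvalues in $|z|>r$, counted with algebraic multiplicity, are eventually equal in number to the resonances there and converge to them.

**Proposition 1.** *Let $N\to\infty$, and let $\mathsf M,\mathsf E$ be superoperators depending on $N$. Fix $\sigma>0$. Suppose that there are cutoffs $K\to\infty$ with $K\le N/1000$ such that, with $\Lambda=\ln N/\ln(N/K)$:*

*(i) $\|\mathsf M\|\le1$, $|\mathsf M_{lk}|\le|\mathsf U_{lk}|$, and $\mathsf M_{lk}\to\mathcal L_{lk}$ for fixed $l,k$;*

*(ii) $\|\mathsf M(1-P_K)\|\le e^{-\sigma\Lambda}$ for large $N$;*

*(iii) $K^{\sigma/10}\|\mathsf E\|\to0$.*

*Then the spectrum of $\mathsf M+\mathsf E$ converges outside radius $r_\sigma=2e^{-\eta\sigma/100}$.*

**Proof.** Constants in this proof may depend on $\sigma$. We conjugate $\mathsf M$ into an operator of small norm plus an operator that converges in trace norm.

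*The weight.* Let $G_\infty(k)=\operatorname{arcsinh}Q(k)$, so that $|G_\infty(k)|\le\ln(1+2|k|^2)$. Let $\psi(k)$ equal $3\ln K$ for $|k|\le8K$, vanish for $|k|\ge N/48$, and be affine in $\ln|k|$ in between. Since $\ln(N/384K)\ge\frac18\ln(N/K)$, its slope is at most $24\Lambda$ in absolute value. Define
$$
G=\max\big(-\psi,\min(G_\infty,\psi)\big).
$$
Then $|G|\le\min(|G_\infty|,3\ln K)$, and for large $K$ we have $G=G_\infty$ on $|k|\le8K$.

Every allowed pair satisfies
$$
G(l)-G(k)\ge\zeta_k,\qquad 
\zeta_k=\begin{cases}\eta,&|k|\le K,\\-50\Lambda,&|k|>K.\end{cases} \tag{4}
$$
There are three cases, all using Lemma 1(c).

- If $|k|\le K$, then $R\le8K$ and the difference is at least $2\eta R^2/\sqrt{1+R^4}\ge\eta$.
- If $R>N/6$, then $|k|,|l|>N/48$ and both values of $G$ vanish.
- Otherwise $G_\infty(l)\ge G_\infty(k)$ and $|\psi(l)-\psi(k)|\le24\Lambda\ln8\le50\Lambda$. Now use that $G$ is nondecreasing in $G_\infty$ and 1-Lipschitz in $\psi$.

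*The splitting.* Put $s=\sigma/100$ and write $e^{-sG}\mathsf Me^{sG}=\mathsf B+\mathsf F$, where
$$
\mathsf B_{lk}=\mathsf M_{lk}\,e^{-s\zeta_k}\,e^{-s|G(l)-G(k)-\zeta_k|}.
$$
The function $e^{-s|y|}$ is the average of $e^{i\tau y}$ over a Cauchy distribution of $\tau$. So for constant $\zeta$, multiplying the entries of a matrix by $e^{-s|G(l)-G(k)-\zeta|}$ averages unitary conjugates of it, up to phases. This does not increase its norm. Applying this to $\mathsf MP_K$ and to $\mathsf M(1-P_K)$, and using $\Lambda\ge1$, gives
$$
\|\mathsf B\|\le e^{-s\eta}+e^{50s\Lambda}e^{-\sigma\Lambda}\le r_\sigma .
$$

By (4), $\mathsf F$ vanishes on allowed pairs. On the other pairs, the entries of both $\mathsf B$ and $\mathsf F$ are bounded by those of $e^{-sG}\mathsf Me^{sG}$. By Lemma 1(b) they are at most
$$
Ce^{-cR}(1+2R^2)^{2s}. \tag{5}
$$
This bound is summable over $(l,k)$ and independent of $N$.

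*The limit.* Extend all matrices by zero to $\ell^2(\mathbb Z^2)$. The same construction with $\mathcal L$, $G_\infty$ and $\zeta_k=\eta$ gives
$$
e^{-sG_\infty}\mathcal Le^{sG_\infty}=\mathsf B_\infty+\mathsf F_\infty,\qquad \|\mathsf B_\infty\|\le e^{-s\eta},
$$
with $\mathsf F_\infty$ of trace class. The powers of this operator have entries $(\mathcal L^t)_{lk}$, up to factors independent of $t$. Its eigenvalues in $|z|>e^{-s\eta}$ are therefore the resonances, with their multiplicities.

By (i), $\mathsf B$ and $\mathsf F$ converge entrywise to $\mathsf B_\infty$ and $\mathsf F_\infty$. By (5) and dominated convergence, $\mathsf F\to\mathsf F_\infty$ in trace norm. In a fixed column $k$ of $\mathsf B$, the bound (5) applies whenever $|l|>8|k|$. Each column therefore converges in norm, and $\mathsf B\to\mathsf B_\infty$ strongly. The operator $e^{-sG}\mathsf Ee^{sG}$ has norm at most $K^{6s}\|\mathsf E\|\to0$, and we absorb it into $\mathsf B$.

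Fix $r>r_\sigma$. By the Neumann series, $(z-\mathsf B)^{-1}$ is uniformly bounded and converges strongly, uniformly on $|z|\ge r$. Hence $(z-\mathsf B)^{-1}\mathsf F$ converges in trace norm, and
$$
\det\big(1-(z-\mathsf B)^{-1}\mathsf F\big)\longrightarrow\det\big(1-(z-\mathsf B_\infty)^{-1}\mathsf F_\infty\big)
$$
uniformly on $|z|\ge r$. The zeros of such a perturbation determinant are the eigenvalues of $\mathsf B+\mathsf F$, with algebraic multiplicity [17]. Hurwitz's theorem completes the proof. $\square$

The proof also gives a resolvent estimate. If $r>r_\sigma$ and the circle $|z|=r$ carries no resonance, then for large $N$
$$
(z-\mathsf B-\mathsf F)^{-1}=\big(1-(z-\mathsf B)^{-1}\mathsf F\big)^{-1}(z-\mathsf B)^{-1} \tag{6}
$$
is uniformly bounded on that circle, and it converges strongly, uniformly in $z$.

As a first example, take the propagator $\mathsf D_\epsilon\mathsf U$ of [1]. The entries of $\mathsf D_\epsilon$ tend to $1$ as $\epsilon\to0$ and are at most $e^{-c\epsilon^2|k|^2}$. Choose $K=N/1000$. Separating the rows $|l|\ge K/8$ from the others gives
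$$
\|\mathsf D_\epsilon\mathsf U(1-P_K)\|\le e^{-c\epsilon^2N^2}+Ce^{-cN}.
$$
The hypotheses then hold for every $\sigma$ when $\epsilon\to0$ and $\epsilon^2N^2/\ln N\to\infty$. For the maps (2), this includes the scalings $\epsilon=N^{-1/2}$ suggested in [1] and $\epsilon=\ln N/N$ conjectured in [2].

## V. Results for qubit noise

### A. Spectrum

Limits are taken along any sequence with $n\to\infty$ and $\gamma\to0$. The flip probabilities $w_0,w_1$ may vary arbitrarily along it.

**Theorem 1.** *There are $C,c>0$, depending only on the map, such that the following hold for every $\Gamma>0$.*

*(a) If eventually $n\gamma\ge\Gamma$, the spectrum of $\mathsf L$ converges outside radius $Ce^{-c\Gamma}$.*

*(b) If eventually $n\gamma\le\Gamma$, then eventually all $N^2$ eigenvalues of $\mathsf L$ have modulus at least $e^{-C\Gamma}$.*

*Consequently the spectrum of $\mathsf L$ converges to the resonances outside every positive radius if and only if $n\gamma\to\infty$.*

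**Proof.** Part (b) follows from $\|\mathsf L^{-1}\|\le e^{2C\gamma n}$, which is Lemma 2(b). There are finitely many resonances outside any positive radius, so (b) excludes convergence along a subsequence with bounded $n\gamma$.

For (a), we first distribute the damping symmetrically. Put
$$
u(k)=\sqrt{\omega(k_2)/\omega(k_1)},\qquad \Omega(k)=\sqrt{\omega(k_1)\omega(k_2)} .
$$
Since $\omega(k_2)$ commutes with $\mathsf U_q$,
$$
\mathsf M:=u\mathsf Lu^{-1}=\Omega\mathsf H\Omega,\qquad 
\mathsf H=\frac{\mathsf D_p}{\omega(k_1)}\,\mathsf U_p\,\frac{\mathsf D_q}{\omega(k_2)}\,\mathsf U_q . \tag{7}
$$
By Lemma 2(a), $\|\mathsf H\|\le1$. Each entry of $\mathsf H$ involves the single intermediate index $(l_1,k_2)$, so $|\mathsf H_{lk}|\le|\mathsf U_{lk}|$. At fixed $k$, the quantities $d_q,d_p,u$ tend to $1$. Thus hypothesis (i) holds.

To check (ii), take $\theta$ from Lemma 2(c) with $\delta=1/(4\nu)$, and define
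$$
\mathcal A=\{k:|k|\le K^{1/(4\nu)}\}\cup\{k:\ \mathrm{wt}(k_1),\mathrm{wt}(k_2)\le\theta\ln|k|\}.
$$
Outside $\mathcal A$ we have $\Omega\le K^{-c_1\gamma}$, with $c_1=\theta/(8\nu)$. For $R\ge K$, the set $\mathcal A$ has at most $CR^{1/(2\nu)}$ points with $|k|\le R$.

Group the pairs in $\mathcal A\times\mathcal A$ with $|k|>K$ according to $2^iK<R\le2^{i+1}K$. By Lemma 1(a), the sum of $|\mathsf H_{lk}|^2$ over these pairs is at most
$$
C\sum_{i\ge0}(2^iK)^{1/\nu}(2^iK)^{-2/\nu}\le CK^{-1/\nu}.
$$
The two remaining blocks of $\Omega\mathsf H\Omega$ have rows or columns outside $\mathcal A$. Therefore
$$
\|\mathsf M(1-P_K)\|\le2K^{-c_1\gamma}+CK^{-1/(2\nu)} . \tag{8}
$$

Choose $K=e^{\Gamma/(3\gamma)}$. Then $K\to\infty$ and $K\le e^{n/3}\le N^{1/2}$, so $\Lambda\le2$. For large $n$ the right side of (8) is at most $3e^{-c_1\Gamma/3}$. Proposition 1 applies with $\mathsf E=0$ and
$$
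\sigma=\tfrac12\big(c_1\Gamma/3-\ln3\big),
$$
and gives a radius of the form $Ce^{-c\Gamma}$. If $\sigma\le0$, this radius exceeds $1$ and there is nothing to prove. $\square$

For dephasing, the random frame can be removed.

**Theorem 2.** *Let $w_0=w_1=0$, $\gamma\to0$ and $n\gamma^2\to\infty$. Then the spectrum of $\mathsf L^{\rm b}$ converges to the resonances outside every positive radius.*

The proof is in Appendix B.

Let $z_1(n,\gamma)$ be an eigenvalue of largest modulus on traceless operators. The theorems hold along arbitrary sequences, so for both models
$$
\lim_{\gamma\to0}\limsup_{n\to\infty}\big||z_1|-\lambda_*\big|=0,\qquad\text{whereas}\qquad \lim_{\gamma\to0}|z_1|=1\ \text{ at fixed }n .
$$
This is the noncommutation of limits conjectured in [8], here for a circuit that is not geometrically local.

Nonlinearity cannot be dropped. If $a=b=0$, the three operators $T_{(N/2,0)}$, $T_{(0,N/2)}$ and $T_{(N/2,N/2)}$ are permuted by $\mathsf U$ up to phases. By (3), each is damped only by a factor $1-O(\gamma)$. This produces three eigenvalues near the unit circle for every $n$, although the linear cat map has no resonance other than $1$.

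### B. Asymptotic decay

As in [1], we measure decay after subtracting the uniform state $I/N$.

**Corollary.** *Let $\mathsf P$ be either $\mathsf L$ with $n\gamma\to\infty$, or $\mathsf L^{\rm b}$ under the hypotheses of Theorem 2. Fix $r\in(\lambda_*,1)$ and write $\rho_t=\mathsf P^t\rho$.*

*(a) Correlations are classical uniformly in time: for fixed $k,l$,*
$$
\sup_{t\ge0}\ r^{-t}\big|(T_l,\mathsf P^tT_k)-(\mathcal L^t)_{lk}\big|\to0 .
$$

*(b) For large $n$, every state $\rho$ and every $t$ satisfy $\mathrm{Tr}(\rho_t-I/N)^2\le N^{C_r}r^{2t}$.*

*(c) If $\rho$ is a Haar-random pure state and $t/n\to\infty$, then $[\mathrm{Tr}(\rho_t-I/N)^2]^{1/(2t)}\to\lambda_*$ in probability.*

Thus, when $\lambda_*>0$, the linear entropy of $\rho_t-I/N$ grows with asymptotic slope $-2\ln\lambda_*$. If $\rho_t'$ evolves under a second map of the class (2), with corresponding radius $r'$, then (b) and the Schwarz inequality bound the echo:
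$$
|\mathrm{Tr}\,\rho_t'\rho_t-1/N|\le N^{C_{r,r'}}(rr')^t .
$$

**Proof.** Take $\sigma$ so large that $r_\sigma<r$. The proofs of the theorems give a diagonal matrix $Y$ with $Y\mathsf PY^{-1}=\mathsf B+\mathsf F$. It equals $e^{-sG}u$ in the twirled case and $e^{-sG}vu$ in the bare case, with $v$ as in Appendix B. In both cases $Y(k)\to e^{-sG_\infty(k)}$ and $\|Y\|\|Y^{-1}\|\le N^{C_r}$.

The mode $k=0$ is decoupled and carries the eigenvalue $1$. For large $n$ the rest of the spectrum lies in $|z|<r$. On traceless operators, therefore,
$$
\mathsf P^t=Y^{-1}\,\frac1{2\pi i}\oint_{|z|=r}z^t(z-\mathsf B-\mathsf F)^{-1}dz\ Y .
$$
The same formula holds for $\mathcal L$. The properties of (6) give (a) and (b).

For (c), write $\rho=gg^\dagger/\|g\|^2$ with $g$ a standard complex Gaussian vector. The quantity $Z=\|g\|^4\,\mathrm{Tr}(\rho_t-I/N)^2$ is a nonnegative polynomial of degree four in the real coordinates of $g$. For traceless $A$ we have $\mathbb E|g^\dagger Ag|^2=\mathrm{Tr}A^\dagger A$. So $\mathbb EZ$ is the sum of the squared singular values of $\mathsf P^t$ on traceless operators, which is at least $|z_1|^{2t}$.

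For a Gaussian polynomial of degree four, the Carbery–Wright inequality [18] states that $\Pr(|Z|\le\delta\,\mathbb E|Z|)\le C\delta^{1/4}$. Take $\delta=1/N$, and note that $\|g\|^2\le2N$ with probability at least $1-1/N$. With probability tending to one,
$$
\mathrm{Tr}(\rho_t-I/N)^2\ge|z_1|^{2t}/(4N^3).
$$
Since $|z_1|\to\lambda_*$, this bound and (b), with $r\downarrow\lambda_*$, prove (c). $\square$

## VI. Conclusions

The classical spectrum does not require an environment that smooths phase space. For nonlinear cat maps, independent qubit errors in a random frame reveal every RP resonance as soon as $\gamma\to0$ and $n\gamma\to\infty$, and no weaker noise does. The threshold is $\gamma\sim1/\ln N$, or about one error per step in the whole register.

Some cases remain open. For bare dephasing, $n\gamma\to\infty$ is necessary because $\|(\mathsf L^{\rm b})^{-1}\|\le e^{2n\gamma}$, but we have proved sufficiency only for $n\gamma^2\to\infty$. Bit flips are treated only in the random frame, and for the echo we have only an upper bound.

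## Appendix A: Matrix elements of the propagator

We prove Lemma 1. Put $a_h(q)=\int_0^1a(q+hy)\,dy$. Then
$$
N[V_a(q+m/N)-V_a(q)]=mq+m^2/(2N)+m\,a_{m/N}(q).
$$
Applying this identity and its analogue for $b$ to (1) gives
$$
\mathsf U_{lk}=\alpha_{k_2}(j)\,\beta_{l_1}(j'),\qquad j=l_1-k_1+k_2,\quad j'=l_2-k_2+l_1, \tag{A1}
$$
where
$$
\alpha_m(j)=e\Big(-\frac{m^2}{2N}\Big)\frac1N\sum_xe\Big(-m\,a_{m/N}(x/N)-\frac{jx}N\Big)
$$
and $\beta_m$ is defined in the same way from $b$. Both factors have modulus at most one. For $\mathcal L$, formula (A1) holds with $\alpha_m(j)=\int_0^1e(-ma(q)-jq)\,dq$. Convergence of the entries is convergence of Riemann sums.

We claim that there is $\kappa<1$ such that
$$
|\alpha_m(j)|,\ |\beta_m(j)|\le C\min\Big\{e^{-c(|j|-\kappa|m|)},\ (1+|m|)^{-1/\nu}\Big\}. \tag{A2}
$$
First consider the integral $\int_0^1e(-ma_h(q)-jq)\,dq$, with $|h|\le1/2$ and $j\in\mathbb Z$. On a thin complex strip, $|a'|\le\kappa<1$. Shifting the contour gives the exponential bound.

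For the other bound, note that $a_h$ is not constant, because $a$ has minimal period $1$. By analyticity and compactness in $(q,h)$, there is $\nu$ such that $\max_{2\le i\le\nu}|a_h^{(i)}(q)|\ge c$ everywhere. Split $[0,1]$ into boundedly many intervals, on each of which one of these derivatives stays above $c/2$ in modulus. Van der Corput's lemma [19] bounds $\int e(\phi)$ by $C_i\lambda^{-1/i}$ on any interval where $|\phi^{(i)}|\ge\lambda$, for $i\ge2$. This gives the power bound uniformly in $j$.

Up to a phase, $\alpha_m(j)$ is the sum of these integrals over the residue class of $j$, with $h=m/N$. The exponential bound survives the summation. All representatives except the smallest have absolute value at least $N/2\ge|m|$ and contribute $O(e^{-cN})$, so the power bound survives too. This proves (A2).

Set $\eta=(1-\kappa)/64$. Call a pair $(l,k)\ne(0,0)$ allowed if
$$
|j|\le\kappa|k_2|+\eta R,\qquad |j'|\le\kappa|l_1|+\eta R .
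$$
Part (b) follows from (A2).

For an allowed pair put $\mu=\max(|k_2|,|l_1|)$. The triangle inequality gives $|k_1|,|l_2|\le3\mu+\eta R$, so $\mu\ge R/4$. Together with (A2) and (b), this proves (a).

Similarly, $|l_1|\le3|k|+\eta R$ and $|l_2|\le7|k|+3\eta R$. In the same way $|k|\le7|l|+3\eta R$. Since $3\eta<1/8$, we obtain $R\le8\min(|k|,|l|)$.

Finally, if $R\le N/6$, then $j$ and $j'$ need no reduction modulo $N$, and
$$
Q(l)-Q(k)=k_2(k_2-j)+l_1(l_1-j')\ge(1-\kappa)\mu^2-2\eta R^2\ge2\eta R^2 .
$$
This proves (c). $\square$

## Appendix B: Dephasing without a random frame

We prove Theorem 2 by showing that $\mathsf L^{\rm b}$ is similar to a small perturbation of a truncation of the matrix $\mathsf M$ in (7).

The channel $\Phi_q$ multiplies $|x\rangle\langle x+m|$ by $\chi_m(x)=e^{-\gamma\,\mathrm{ham}(x,x+m)}$, and $\Phi_p$ acts likewise in momentum. Write $\hat\chi_m(i)=N^{-1}\sum_x\chi_m(x)e(-ix/N)$. In the notation of (A1),
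$$
\mathsf L^{\rm b}_{lk}=(\hat\chi_{k_2}*\alpha_{k_2})(j)\,(\hat\chi_{l_1}*\beta_{l_1})(j'), \tag{B1}
$$
and each factor has modulus at most one. The twirled propagator is obtained by keeping only $\hat\chi_m(0)$ in each convolution. Since $0\le\chi_m\le\omega(m)$, we have as in (7)
$$
\mathsf M^{\rm b}:=u\mathsf L^{\rm b}u^{-1}=\Omega\mathsf H^{\rm b}\Omega,\qquad \|\mathsf H^{\rm b}\|\le1,\qquad |\mathsf H^{\rm b}_{lk}|\le e^{2\gamma n}|\mathsf L^{\rm b}_{lk}| .
$$
Note that $e^{\gamma n}=N^{o(1)}$.

**Step 1: $\sup_m\|\hat\chi_m\|_{\ell^1}\le N^{o(1)}$.** Let $S$ contain each digit position independently with probability $(1-e^{-\gamma})/2\le\gamma$. Put $W_S(x)=(-1)^{\sum_{i\in S}x_i}$. Then $\chi_m(x)=\mathbb E\,W_S(x)W_S(x+m)$, and so
$$
\|\hat\chi_m\|_1\le\mathbb E\|\hat W_S\|_1^2 .
$$

Suppose that $F(y+N_1z)=F_1(y)F_2(z)$, with $0\le y<N_1$ and $0\le z<N/N_1$. Then $\hat F(i)=\phi(i/N)\hat F_2(i)$, where $\phi(t)=N_1^{-1}\sum_yF_1(y)e(-yt)$. Hence
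$$
\|\hat F\|_1\le\|\hat F_2\|_1\,\sup_t\sum_{i=0}^{N_1-1}|\phi(t+i/N_1)| .
$$
Let $N_1\le2^r$. The supremum is at most $2^r$ if $|F_1|=1$. It is at most $Cr$ if $F_1\equiv1$, by the usual bound on the Dirichlet kernel.

Cut the digits into blocks of length $r$, the last possibly shorter. At most $|S|$ blocks meet $S$, so $\|\hat W_S\|_1\le(Cr)^{n/r+1}2^{r|S|}$. Therefore
$$
\|\hat\chi_m\|_1\le(Cr)^{2n/r+2}(1+4^r\gamma)^n .
$$
Since $\gamma\to0$ and $r$ is arbitrary, the claim follows.

**Step 2: large indices.** Put $J=N^{1/10}$. Let $\Pi_i$ project onto $|k_i|\le J$, so that $P_J=\Pi_1\Pi_2$. The entries of $\mathsf H^{\rm b}-\Pi_1\mathsf H^{\rm b}\Pi_2$ vanish unless $|l_1|>J$ or $|k_2|>J$. By (B1), (A2) and Step 1, they are at most $N^{-1/(10\nu)+o(1)}$.

By Lemma 2(c), there is $\theta'>0$ such that the set
$$
\mathcal A'=\{k:\ \mathrm{wt}(k_1),\mathrm{wt}(k_2)\le\theta'\ln N\}
$$
has at most $CN^{1/(20\nu)}$ points. On $\mathcal A'\times\mathcal A'$, bound the norm by the number of points times the largest entry. Outside $\mathcal A'$, use $\Omega\le N^{-\gamma\theta'/2}$. Because $\gamma\to0$ and $n\gamma\to\infty$, for large $n$ this gives
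$$
\|\mathsf M^{\rm b}-\Pi_1\mathsf M^{\rm b}\Pi_2\|\le N^{-1/(20\nu)+o(1)}+4N^{-\gamma\theta'/2}\le\tau^3,\qquad \tau:=N^{-\gamma\theta'/7}. \tag{B2}
$$

**Step 3: small indices.** Let $|m|\le J$ and $N'=2^{\lfloor n/2\rfloor}$. Except for a fraction at most $J/N'$ of the values of $x$, adding $m$ changes only the lowest $\lfloor n/2\rfloor$ digits. Outside this exceptional set, $\chi_m$ agrees with an $N'$-periodic function with values in $[0,1]$. The Fourier transform of that function is supported on multiples of $N/N'$. Hence
$$
|\hat\chi_m(i)|\le2JN^{-1/2}\qquad\text{for }0<|i|\le5J .
$$

If $|k|,|l|\le J$, then $|j|,|j'|\le3J$. In either convolution in (B1), the terms with $0<|i|\le5J$ sum to $O(J^2N^{-1/2})$. By (A2), those with $|i|>5J$ sum to $O(Ne^{-cJ})$. There are $O(J^2)$ indices with $|k|\le J$, and conjugation by $u$ costs at most $e^{\gamma n}$. Thus
$$
\|P_J(\mathsf M^{\rm b}-\mathsf M)P_J\|\le Ce^{\gamma n}J^4N^{-1/2}=N^{-1/10+o(1)} . \tag{B3}
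$$

**Step 4: conclusion.** Define $v(k)=\tau$ if $|k_1|\le J<|k_2|$, $v(k)=\tau^{-1}$ if $|k_2|\le J<|k_1|$, and $v(k)=1$ otherwise. Then
$$
v\Pi_1=P_J+\tau(\Pi_1-P_J),\qquad \Pi_2v^{-1}=P_J+\tau(\Pi_2-P_J).
$$
Conjugation by $v$ multiplies the error in (B2) by at most $\tau^{-2}$. Together with (B3), this gives
$$
v\mathsf M^{\rm b}v^{-1}=P_J\mathsf MP_J+\mathsf E,\qquad \|\mathsf E\|\le5\tau .
$$

Fix any large $\Gamma$, and choose $K$ and $\sigma$ as in the proof of Theorem 1. The matrix $P_J\mathsf MP_J$ inherits hypotheses (i) and (ii) from $\mathsf M$. Hypothesis (iii) holds because
$$
K^{\sigma/10}\|\mathsf E\|\le5\exp\Big(\frac{\sigma\Gamma}{30\gamma}-cn\gamma\Big)\to0
$$
when $n\gamma^2\to\infty$. Proposition 1 gives convergence outside radius $Ce^{-c\Gamma}$, and $\Gamma$ is arbitrary. $\square$
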